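# A short proof that the uniform Banach theorem is equivalent to (∃²)

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hirst and Mummert proved that the uniform version of Banach's refinement of the Schröder–Bernstein theorem, for compact metric spaces, is equivalent to $(\exists^2)$ over $\mathsf{RCA}_0^\omega$. We give a simpler proof. We iterate approximate inverses on a countable dense set and take limits only afterwards. The verification needs one triangle inequality estimate and one induction. The construction uses neither compactness nor moduli of continuity, so it works for embeddings between arbitrary complete separable metric spaces. It therefore also gives their theorem for $\mathbb N$. Each reversal is an explicit definition of $\exists^2$.

## 1. Known results and what is new

Let $f\colon X\to Y$ and $g\colon Y\to X$ be injections. A *Banach bijection* for $f,g$ is a bijection $H\colon X\to Y$ such that, for every $x$,
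$$H(x)=f(x)\quad\text{or}\quad g(H(x))=x .$$
Banach [1] showed that one always exists. For $X=Y=\mathbb N$, Hirst [3] showed that this statement is equivalent to $\mathsf{ACA}_0$, and to $\mathsf{WKL}_0$ when the ranges of $f$ and $g$ are assumed to exist.

Hirst and Mummert [4] compared the axiom
$$(\exists^2):\qquad \exists E\ \forall \alpha\in\mathbb N^{\mathbb N}\ \bigl(E(\alpha)=0\leftrightarrow\exists n\ \alpha(n)=0\bigr)$$
with four uniform principles. Each asserts that there is a functional returning a Banach bijection from the following data, where $X$ is a compact metric space.

- $(\mathsf B_X)$: injections $f,g\colon X\to X$ and a common modulus of uniform continuity.
- $(\mathsf B'_X)$: continuous injections $f,g\colon X\to X$, with no modulus.
- $(\mathsf B_{\mathbb N})$: injections $f,g\colon\mathbb N\to\mathbb N$.
- $(\mathsf{bB}_{\mathbb N})$: injections $f,g\colon\mathbb N\to\mathbb N$ and a bounding function for each. Here $b$ *bounds* $f$ if every $k$ in the range of $f$ has a preimage $\le b(k)$.

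**Theorem.** *Over $\mathsf{RCA}_0^\omega$ the following are equivalent.*

1. $(\exists^2)$.
2. $(\mathsf B_X)$ *for every compact metric space $X$.*
3. $(\mathsf B_{[0,1]})$.
4. $(\mathsf B_{2^{\mathbb N}})$.
5. $(\mathsf B'_X)$ *for every compact metric space $X$.*
6. $(\mathsf B_{\mathbb N})$.
7. $(\mathsf{bB}_{\mathbb N})$.
8. *There is a functional which, given complete separable metric spaces $X,Y$ and embeddings $f\colon X\to Y$ and $g\colon Y\to X$, returns a Banach bijection.*

The equivalence of 1–4 is the main theorem of [4], Theorem 6.8. Items 6 and 7 are their Theorem 5.8. Item 5 is their Theorem 7.3, with the continuity hypothesis used in its proof made explicit. All numbering and comparisons refer to the arXiv version of [4]. I know of no other proof of these results. The related papers [7, 8] treat different statements, about countable sets of reals and about constructive set theory.

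The new contributions are the proof and item 8. A single construction replaces the range functional, the recursive preimage selector, the modulus functional and the separate tree argument for $\mathbb N$ in [4]. It also avoids a recursion used there that is not among the axioms of the base theory (see Section 5). No result of [4] is used.

Some ingredients are old. The partition of $X$ is the classical one of Dedekind and Banach. Approximating a preimage by minimizing the error is the selection, or quasi-solution, method of Tikhonov and Ivanov; see [10, Chapter I]. The sources of the reversals are credited in Section 4.

## 2. Conventions

**Logic.** Kohlenbach's system $\mathsf{RCA}_0^\omega$ [6] has classical logic, extensionality, $\lambda$-abstraction, quantifier-free induction and $\mathsf{QF\text{-}AC}^{1,0}$. It has primitive recursion with *number* values and parameters of any type.

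Call a formula *arithmetical* if its quantifiers range over $\mathbb N$. Parameters of any type are allowed. Under $(\exists^2)$ such a formula has a characteristic functional, obtained by replacing its quantifiers with $E$. The least-zero operator also exists [6, Proposition 3.9]; we let it return $0$ when there is no zero. So under $(\exists^2)$ we may use induction, definition by cases and least-number search for arithmetical formulas. The resulting definitions are total functionals of all their parameters.

**Spaces.** As in [4] and [9, §II.5], a complete separable metric space is given by a real-valued pseudometric $d$ on a nonempty set of natural numbers. We call these numbers *basic points* and list them as $a_0,a_1,\dots$, possibly with repetitions.

A *point* is a sequence $x$ of basic points with $d(x(k),x(l))\le 2^{-k}$ for $k\le l$. Basic points are identified with constant sequences. The distance extends to points, and $x(k)\to x$. For points, $x=y$ means $d(x,y)=0$. Equality, comparison of distances, and convergence of a given sequence to a given point are all arithmetical. A space is *compact* if it has a sequence of finite $2^{-j}$-nets, $j\in\mathbb N$.

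A *map* is a functional that sends points to points and respects equality. A map $u$ is an *embedding* if
$$z_k\to z\iff u(z_k)\to u(z)$$
for all sequences of points $(z_k)$ and all points $z$. Embeddings are injective, as constant sequences show, and they are closed under composition.

Set notation only abbreviates formulas. For example, $x\in g(Y)$ means $\exists y\,(g(y)=x)$, and does not presuppose a characteristic functional.

**Limits.** Assume $(\exists^2)$, and let $p$ be a sequence of basic points. If $p$ is Cauchy, let $N_m$ be the least $N$ such that $d(p_i,p_j)\le2^{-m}$ for all $i,j\ge N$, and put
$$\operatorname{Lim}_k p_k=(p_{N_m})_{m\in\mathbb N}.$$
Otherwise put $\operatorname{Lim}_k p_k=a_0$. Since $N_m$ is nondecreasing, $\operatorname{Lim}_k p_k$ is always a point. It equals $z$ whenever $p_k\to z$.

## 3. The construction

Assume $(\exists^2)$. For a map $u$ between spaces, a number $k$ and a basic point $b$ of the target, define
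$$u_k^-(b)=\text{the first }a\text{ among }a_0,\dots,a_k\text{ that minimizes }d(u(a),b).$$
This is an arithmetical definition of a function from numbers to numbers.

**Lemma.** *If $u$ is an embedding and $(b_k)$ is a sequence of basic points with $b_k\to u(z)$, then $u_k^-(b_k)\to z$.*

*Proof.* Write $c_k=u_k^-(b_k)$ and fix $\varepsilon>0$. Since $u(z(m))\to u(z)$, some basic point $a_j$ satisfies $d(u(a_j),u(z))<\varepsilon$. For all large $k$ we have $k\ge j$ and $d(b_k,u(z))<\varepsilon$. For these $k$, minimality gives
$$d(u(c_k),u(z))\le d(u(c_k),b_k)+\varepsilon\le d(u(a_j),b_k)+\varepsilon<3\varepsilon .$$
Thus $u(c_k)\to u(z)$, and so $c_k\to z$. ∎

### Proof of 1 ⇒ 8

Let $f\colon X\to Y$ and $g\colon Y\to X$ be embeddings, and put $\varphi=g\circ f$. A *chain from $x$* is a finite sequence of points $x_0,\dots,x_n$, with $n\ge 0$, such that $x_0=x$ and $\varphi(x_{i+1})=x_i$ for $i<n$. Write $x\in C$ if some chain from $x$ ends outside $g(Y)$. This condition respects equality.

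**The bijection.** Separating the cases $n=0$ and $n>0$ gives
$$C=(X\setminus g(Y))\cup g(f(C)).$$
Since $g$ is injective, it follows that $X\setminus C=g(Y\setminus f(C))$. So $f$ maps $C$ bijectively onto $f(C)$, and $g^{-1}$ maps $X\setminus C$ bijectively onto $Y\setminus f(C)$. The rule
$$H(x)=\begin{cases}f(x)&\text{if }x\in C,\\ g^{-1}(x)&\text{otherwise}\end{cases}\tag{$*$}$$
therefore describes a Banach bijection. No induction or set existence for $C$ has been used. It remains to show that $(*)$ is given by a functional.

**The functional.** Define
$$G(x)=\operatorname{Lim}_k\, g_k^-(x(k)),\qquad L_i(x)=\operatorname{Lim}_k\,(\varphi_k^-)^i(x(k)).$$
The $i$-fold iterate $(\varphi_k^-)^i$ is defined by primitive recursion with number values. Note that $L_0(x)=x$. We claim:

**(a)** *If $x=g(y)$, then $G(x)=y$. Hence $x\in g(Y)$ if and only if $g(G(x))=x$.*

**(b)** *If $x_0,\dots,x_n$ is a chain from $x$, then $x_i=L_i(x)$ for all $i\le n$.*

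Claim (a) is the Lemma applied to $x(k)\to g(y)$. For (b), fix the chain and use induction on $i\le n$ for the arithmetical statement
$$(\varphi_k^-)^i(x(k))\to x_i\quad\text{as }k\to\infty .$$
For $i=0$ this says $x(k)\to x$. The induction step is the Lemma, since $x_i=\varphi(x_{i+1})$.

By (a) and (b), $x\in C$ is equivalent to the arithmetical formula
$$\exists n\,\Bigl[\ \forall i<n\ \bigl(\varphi(L_{i+1}(x))=L_i(x)\bigr)\ \wedge\ g(G(L_n(x)))\ne L_n(x)\Bigr].$$
In $(*)$, use this formula for $x\in C$ and use $G(x)$ for $g^{-1}(x)$. This defines $H(x)$ as a functional of $x$, $f$, $g$ and the codes of the two spaces. ∎

### Proof of 1 ⇒ 5

By item 8, it suffices to show that a continuous injection $u$ on a compact space is an embedding. We use the Bolzano–Weierstrass theorem: $\mathsf{ACA}_0$ proves that every sequence of points in a compact metric space has a convergent subsequence [9, Theorem III.2.7]. It is available because $(\exists^2)$ implies $\mathsf{ACA}_0$.

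Continuity gives one direction of the definition. For the other, suppose that $u(z_k)\to u(z)$ but $z_k\not\to z$. Pass to a subsequence bounded away from $z$, and then to one converging to a point $w$. Then $w\neq z$, while $u(w)=u(z)$ by continuity. This contradicts injectivity. ∎

### The other forward implications

These need only $\mathsf{RCA}_0^\omega$. For 8 ⇒ 6, give $\mathbb N$ the metric $2|m-n|$. Its points are the constant sequences, and convergence means eventual equality. So every injection $\mathbb N\to\mathbb N$ is an embedding.

For 5 ⇒ 2 and 6 ⇒ 7, ignore the extra input. Items 3 and 4 are instances of item 2.

## 4. The reversals

Work in $\mathsf{RCA}_0^\omega$. Every Banach bijection satisfies
$$x\notin g(Y)\ \Rightarrow\ H(x)=f(x),\tag{F1}$$
$$y\notin f(X)\ \Rightarrow\ H(g(y))=y.\tag{F2}$$
The first is immediate. For the second, write $y=H(x)$. Since $y\ne f(x)$, we have $g(y)=x$.

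For $\alpha\in\mathbb N^{\mathbb N}$ and $n\in\mathbb Z$, let $e_\alpha(n)=1$ if $\alpha(i)=0$ for some $i$ with $0\le i<n$, and let $e_\alpha(n)=0$ otherwise. If $\alpha$ has no zero, then $e_\alpha$ vanishes. Otherwise there is an $m\ge1$ such that $e_\alpha(n)=1$ exactly for $n\ge m$.

In each case we give a quantifier-free test for "$\alpha$ has a zero". Such a test defines $E$ by $\lambda$-abstraction.

### Proof of 3 ⇒ 1

As in [4], take $f(x)=g(x)=x/2$, with the identity as modulus. Let $H$ be a Banach bijection. Define a point of $[0,1]$, represented by its partial sums, by
$$x_\alpha=\tfrac12+\sum_{n\ge1}e_\alpha(n)2^{-n-1}.$$
If $\alpha$ has no zero, then $x_\alpha=g(1)$, so $H(x_\alpha)=1$ by (F2). Otherwise $x_\alpha>1/2$, so $H(x_\alpha)=x_\alpha/2\le1/2$ by (F1).

The rational $H(x_\alpha)(3)$ is within $1/8$ of $H(x_\alpha)$. Hence $\alpha$ has a zero if and only if $H(x_\alpha)(3)<3/4$. ∎

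### Proof of 4 ⇒ 1

Regard points of $2^{\mathbb N}$ as binary sequences; the translation is primitive recursive in both directions. Take
$$f(s_0s_1s_2\ldots)=1s_0s_1s_2\ldots,\qquad g(s_0s_1s_2\ldots)=s_0\,0\,s_1\,0\,s_2\,0\ldots$$
Here $g$ is the padding map of [4]. Both maps are injective and have the identity as a modulus. Let $H$ be a Banach bijection, and put $x_\alpha=e_\alpha(0)e_\alpha(1)\ldots$

If $\alpha$ has no zero, then $x_\alpha=g(000\ldots)$, so $H(x_\alpha)=000\ldots$ by (F2). Otherwise $x_\alpha$ is eventually $1$, so $H(x_\alpha)=f(x_\alpha)$ by (F1). Hence $\alpha$ has a zero if and only if $H(x_\alpha)$ begins with $1$. ∎

### Proof of 7 ⇒ 1

The idea of cutting a two-way infinite path comes from [4, Proposition 5.7]. The use of extensionality is a form of Grilliot's trick [2].

Identify $\mathbb N$ with $\mathbb Z$ through the list $0,-1,1,-2,2,\dots$ For $\alpha,\beta\in\mathbb N^{\mathbb N}$, define maps on $\mathbb Z$ by
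$$f_\alpha(n)=n+e_\alpha(n),\qquad g_\beta(n)=n-1+e_\beta(n).$$
They are strictly increasing, hence injective. They move each integer by at most $1$, and so move its position in the list by at most $2$. Thus $b(k)=k+2$ bounds both as functions on $\mathbb N$. Item 7 gives a Banach bijection $H_{\alpha,\beta}$ as a functional of $f_\alpha$ and $g_\beta$.

For $H=H_{\alpha,\beta}$, either alternative in the definition of a Banach bijection gives $H(n)-n\in\{0,1\}$. Consecutive values $1,0$ of this difference would violate injectivity. Consecutive values $0,1$ would violate surjectivity. By quantifier-free induction, $H$ is therefore the identity or the shift $n\mapsto n+1$.

Let $\mathbf 1$ be the constant function $1$, so that $f_{\mathbf 1}(n)=n$ and $g_{\mathbf 1}(n)=n-1$. Suppose that $\alpha$ has a zero, and let $e_\alpha$ jump at $m$.

- The map $f_\alpha$ omits $m$. By (F2), $H_{\alpha,\mathbf 1}(m-1)=m$, so $H_{\alpha,\mathbf 1}$ is the shift.
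- The map $g_\alpha$ omits $m-1$. By (F1), $H_{\mathbf 1,\alpha}(m-1)=m-1$, so $H_{\mathbf 1,\alpha}$ is the identity.

If $\alpha$ has no zero, then $f_\alpha=f_{\mathbf 1}$ and $g_\alpha=g_{\mathbf 1}$, so these two bijections agree by extensionality. Hence $\alpha$ has a zero if and only if $H_{\alpha,\mathbf 1}(0)\ne H_{\mathbf 1,\alpha}(0)$. ∎

This completes the proof of the Theorem.

## 5. Comparison with the original proof

| Task | Hirst–Mummert [4] | This proof |
|---|---|---|
| Find preimages | Three-clause recursion through finite nets, with Bolzano–Weierstrass at each step (6.4) | Minimize over $a_0,\dots,a_k$ |
| Decide ranges | A separate functional, built from nets and a modulus (6.2) | Test $g(G(x))=x$ |
| Follow backward orbits | Recursion on points, then a parity test (6.7) | Recursion on numbers |
| Remove moduli | Construct a modulus functional (7.2) | No modulus is used |
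| Treat $\mathbb N$ | A four-clause tree, uniform weak König's lemma and [3] (5.2–5.6) | A special case |
| Reverse | Kohlenbach's discontinuity theorem and, for $\mathbb N$, LLPO realizers (4.1–4.3, 5.7, 6.8) | Three explicit tests |

Lemmas 6.2 and 6.4 of [4] also cover non-injective maps. Banach's theorem does not need that generality, and we do not reprove it.

The third row also matters for the formalization. The proof of Lemma 6.7 in [4] iterates exact inverse functionals "using primitive recursion". The values are points, which have type 1, whereas $\mathsf{RCA}_0^\omega$ provides recursion only with number values. Adding $(\exists^2)$ does not supply type 1 recursion in general. Such recursion would iterate the Turing jump and produce $0^{(\omega)}$, while $\mathsf{RCA}_0^\omega+(\exists^2)$ is conservative over $\mathsf{ACA}_0$ [5]. That step therefore needs a further argument specific to the maps involved. The definition
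$$L_i(x)=\operatorname{Lim}_k\,(\varphi_k^-)^i(x(k))$$
avoids the issue, because it takes a single limit however large $i$ is.
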